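\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\rA}{\mathsf A}
\newcommand{\tA}{\widetilde{\mathsf A}}
\newcommand{\rB}{\mathsf B}
\newcommand{\rC}{\mathsf C}
\newcommand{\rD}{\mathsf D}
\newcommand{\rE}{\mathsf E}
\newcommand{\rF}{\mathsf F}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}

\title[All genus $2$ pencils for $p_g=K^2=1$]{All the genus $2$ pencils on surfaces with $p_g=K^2=1$, plane cubics, and the root system $F_4$}
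\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese showed that the minimal surfaces with $p_g=K^2=1$ which carry a genus $2$ pencil are dense in an explicit $15$-dimensional subvariety of the moduli space, and that the general one has $24$ pencils.

We determine the genus $2$ pencils of every surface with these invariants. All the surfaces in this subvariety have one, and on no other surface does a curve of geometric genus $2$ move in a family of such curves. The pencils correspond to Weyl group orbits of long roots of $\rF_4$. Their number is at most $48$, and we list all the values which occur. Pencils with vertical canonical curve, which were thought unlikely to exist, appear in codimension one.

If $K$ is ample, a genus $2$ pencil exists exactly when the primitive N\'eron--Severi lattice contains $\rA_3$. The monodromy group of the $24$ pencils is $W(\rF_4)$.
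\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Part I: the genus $2$ pencils of an arbitrary $(1,1)$-surface}

\section{Introduction}

A genus $2$ pencil prevents the bicanonical map of a surface of general type from being birational. Outside a bounded set of surfaces it is the only obstruction (see \cite{Bom}, and \cite{Cil} for a survey). Among the exceptions are the {\bf $(1,1)$-surfaces}, the minimal complex surfaces $S$ of general type with $p_g(S)=K_S^2=1$, whose bicanonical map always has degree $4$. Meng Chen asked whether they can have a {\bf genus $2$ pencil}, that is, a pencil whose general member is irreducible of geometric genus $2$.

By \cite{Cat79,Cat80}, the canonical model $X\subset\PP(1,2,2,3,3)$ of such a surface has equations
\begin{equation}\label{eqs}
z_1^2+a_1(x)\,vz_2+c_1(x)=0,\qquad z_2^2+a_2(x)\,vz_1+c_2(x)=0 .
\end{equation}
Here the coordinates are $(v,x_2,x_3,z_1,z_2)$, we put $x_1:=v^2$ and $x:=(x_1,x_2,x_3)$, the $a_i$ are linear forms and the $c_i$ are cubic forms. In the plane we thus have the line $X_1:=\{x_1=0\}$ and two cubics $C_i:=\{c_i=0\}$. By $a_i=0$ we always mean that the form $a_i$ vanishes identically.

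In the $18$-dimensional moduli space, let $\mathfrak N_2$ be the set of surfaces having a genus $2$ pencil. Let $\mathfrak N_2'$ be the irreducible $15$-dimensional subvariety where $a_1=0$ or $a_2=0$. Catanese answered Chen's question in the main theorem of \cite{CR}: $\mathfrak N_2$ is a dense subset of $\mathfrak N'_2$, the two sets agree where $K_S$ is ample, and the general surface of $\mathfrak N_2$ has $24$ pencils.

This leaves open which surfaces with $K_S$ not ample have a pencil, and how many pencils a given surface has. A third question concerns the unique component $D$ of the canonical curve with $K_S\cdot D=1$. A pencil is called {\bf vertical} if $D$ lies in one of its members. This case is considered unlikely in \cite{CR}, but is not excluded there.

We settle all three questions. Call a plane cubic $C$ {\bf admissible} if it is reduced, does not contain $X_1$, and has no triple point on $X_1$. Such a cubic meets $X_1$ with multiplicity $k\geq2$ in at most one point $P$. Table \ref{tab:main} lists the $23$ possible configurations. It attaches to each of them a root subsystem $R(C)\subset\rF_4$ and a number $n(C)$. The components $\rA_r,\rD_4$ consist of long roots, and $\tA_r$ consists of short roots.

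\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|cc|cc}
 & transversal & \multicolumn{2}{c|}{$P$ smooth on $C$} & \multicolumn{2}{c}{$P$ singular on $C$}\\
$C$ & to $X_1$ & $k=2$ & $k=3$ & $k=2$ & $k=3$\\ \hline
smooth & $\emptyset$: {\bf 24} & $\tA_1$: {\bf 18} & $\tA_2$: {\bf 12} & & \\
nodal & $\rA_1$: {\bf 15} & $\rA_1+\tA_1$: {\bf 11} & $\rA_1+\tA_2$: {\bf 7} & $\rB_2$: {\bf 9} & $\rC_3$: {\bf 5}\\
cuspidal & $\rA_2$: {\bf 7} & $\rA_2+\tA_1$: {\bf 5} & $\rA_2+\tA_2$: {\bf 3} & $\rB_3$: {\bf 3} & $\rF_4$: {\bf 1}\\
conic and secant & $2\rA_1$: {\bf 10} & $2\rA_1+\tA_1$: {\bf 7} & & $\rA_1+\rB_2$: {\bf 6} & $\rA_1+\rC_3$: {\bf 3}\\
conic and tangent & $\rA_3$: {\bf 3} & $\rA_3+\tA_1$: {\bf 2} & & $\rB_4$: {\bf 1} & \\
triangle & $3\rA_1$: {\bf 7} & & & $2\rA_1+\rB_2$: {\bf 4} & \\
concurrent lines & $\rD_4$: {\bf 1} & & & &
\end{tabular}
\medskip
\caption{The root system $R(C)$ and, in boldface, the number $n(C)$.}\label{tab:main}
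\end{table}

\begin{theorem}\label{main}
Let $S$ be any $(1,1)$-surface, with equations \eqref{eqs}, and let $\nu(S)$ be the number of its genus $2$ pencils.

(I) We have $\mathfrak N_2=\mathfrak N'_2$. More precisely, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ has a base point free genus $2$ pencil;
\item[(b)] $S$ is swept out by an algebraic family of curves whose general member is irreducible of geometric genus $2$;
\item[(c)] $a_1=0$ or $a_2=0$.
\end{itemize}

(II) If $a_i=0$, then $C_i$ is admissible. The set of genus $2$ pencils of $S$ is in bijection with the disjoint union, over the indices $i$ with $a_i=0$, of the sets of orbits of the Weyl group of $R(C_i)$ on the $24$ long roots of $\rF_4$. Explicitly,
$$\nu(S)=\sum_{i\,:\,a_i=0}n(C_i).$$

(III) The values taken by $\nu$ on the moduli space are exactly
$$0,\,1,\,2,\,\dots,\,31,\quad 33,\ 34,\ 35,\ 36,\ 39,\ 42,\ 48 .$$
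We have $\nu(S)=48$ if and only if $a_1=a_2=0$ and both cubics are smooth and transversal to $X_1$. If $K_S$ is ample, then $\nu(S)\in\{0,24,48\}$.

(IV) $S$ has a vertical genus $2$ pencil if and only if, for some $i$ with $a_i=0$, the cubic $C_i$ is not transversal to $X_1$. This happens on a nonempty divisor of $\mathfrak N_2$.
\end{theorem}

An elementary example shows what changes when $K_S$ is not ample. Take $a_1=0$ and $c_1=x_1^2x_3+x_2^3$, with $a_2,c_2$ general, so that $X$ has an $\rE_6$ point. In the chart $v=1$, on the curve $x_2=t$, the first equation gives $x_3=-z_1^2-t^3$. The second then expresses $z_2^2$ as a polynomial of degree $6$ in $z_1$. Hence $x_2/v^2$ defines a genus $2$ pencil, and the canonical curve lies in the fibre over $\infty$. By (II), this is the only genus $2$ pencil on the surface. Its members map to lines of the plane, so it does not come from the pencils of smooth tangent conics used in \cite{CR}.

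The proof has three steps. We start, as in \cite{CR}, from the quotient of $X$ by the hyperelliptic involution, a Del Pezzo surface of degree $2$. We show that the genus $2$ pencils are the rulings of its minimal resolution which are orthogonal to a certain divisor $\Delta$ (Section \ref{sec:first}). Next we prove that, whatever the singularities, $\Delta$ consists of three disjoint $(-2)$-curves. Projecting the other $(-2)$-curves away from these three produces the root system $R(C)$ (Section \ref{sec:roots}). Finally we count the orbits, and classify the nonlinear families of genus $2$ curves (Section \ref{sec:end}).

Part II concerns surfaces with $K_S$ ample. Theorem \ref{hodge} reads off their genus $2$ pencils from the N\'eron--Severi lattice, and Theorem \ref{monodromy} computes the monodromy of the $24$ pencils.

We write $K:=K_S$, and $\equiv$ denotes linear equivalence.

\section{First steps of the proof of the main Theorem \ref{main}: from genus $2$ pencils to rulings of a Del Pezzo surface}\label{sec:first}

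We use the following results of Catanese \cite[\S\S1--2]{Cat80}, which are also collected in \cite[\S1]{DLM}.
\begin{itemize}
\item A $(1,1)$-surface is simply connected, and its canonical ring is given by equations \eqref{eqs} with $X_1\cap C_1\cap C_2=\emptyset$. Hence the bicanonical map $\phi=(x_1:x_2:x_3)\colon X\to\PP^2$ is finite of degree $4$.
\item Every automorphism of $X$ is induced by a graded substitution which multiplies $z_1,z_2$ by constants, after possibly exchanging them.
\item Conversely, if $X_1\cap C_1\cap C_2=\emptyset$ and the surface \eqref{eqs} has at most rational double points, then it is the canonical model of a $(1,1)$-surface.
\end{itemize}
In particular numerical and linear equivalence coincide on $S$, and all pencils are linear.

We also use \cite[Proposition 5.20]{KM}: if $\pi\colon X\to Y$ is a finite surjective morphism of normal surfaces and $K_X=\pi^*(K_Y+B)$, then $X$ is klt if and only if $(Y,B)$ is klt. Recall that the Gorenstein klt surface singularities are the rational double points.

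The next two lemmas are contained in \cite{CR}, where the first is credited to Meng Chen. For the second see also \cite[\S1]{DLM}. We include the short proofs.

\begin{lemma}\label{free}
If $|M|$ is a linear system on $S$ of positive dimension without fixed part, then $K\cdot M\geq2$. Every genus $2$ pencil on $S$ is base point free.
\end{lemma}

\begin{proof}
We have $K\cdot M\ge1$ and $M^2\ge0$. If $K\cdot M=1$, then $M^2$ is odd, and the index theorem gives $M\equiv K$. This contradicts $p_g=1$.

If a genus $2$ pencil with general member $M$ has base points of multiplicities $m_j$, infinitely near ones included, then adjunction on the blow-up gives $2=K\cdot M+\sum m_j$. So there are no base points.
\end{proof}

If $a_1=0$, let $\iota_1$ be the involution $z_2\mapsto-z_2$ of $X$. If $a_2=0$, let $\iota_2$ be the involution $z_1\mapsto -z_1$.

\begin{lemma}\label{involution}
The hyperelliptic involution of a genus $2$ pencil equals $\iota_i$ for an index $i$ with $a_i=0$.
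\end{lemma}

\begin{proof}
This involution $\iota$ is biregular on $S$ and on $X$. It satisfies $\phi\circ\iota=\phi$, since the bicanonical map of a genus $2$ curve factors through the hyperelliptic involution. Normalize the corresponding substitution so that it fixes $v$; then it fixes $x$.

An exchange of $z_1,z_2$ would make $c_1,c_2$ proportional, which is impossible. As $c_1,c_2\ne0$, we get $z_i\mapsto\pm z_i$. Changing the sign of $z_2$ requires $a_1=0$, and changing that of $z_1$ requires $a_2=0$. If both signs changed, the generator $dx_2\wedge dx_3/(z_1z_2)$ of $H^0(K)$, written in the chart $v=1$, would be invariant. This cannot happen, because $S/\iota$ is ruled.
\end{proof}

We say that the pencil {\bf belongs to} $\iota_i$. By symmetry it suffices to find the pencils belonging to $\iota_1$.

\medskip
{\bf Until the end of Section \ref{sec:roots} we assume that $a_1=0$.}
\medskip

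Setting $w:=vz_1$, we have the quotient map
$$\pi\colon X\to Y:=X/\iota_1=\{w^2+x_1c_1(x)=0\}\subset\PP(1,1,1,2).$$
The field $\CC(X)$ is obtained from $\CC(Y)$ by adjoining $z_2/v^3$, and
\begin{equation}\label{sqrt}
(z_2/v^3)^2=-(a_2w+c_2)/x_1^3 .
\end{equation}

Let $\Gamma:=\{a_2w+c_2=0\}\subset Y$. This Cartier divisor misses the points over $X_1\cap C_1$, and it is reduced because $X$ is normal. The fixed locus of $\iota_1$ consists of the curve $z_2=0$ and the finite set $v=z_1=0$. Hence $K_X=\pi^*(K_Y+\frac12\Gamma)$, and $(Y,\frac12\Gamma)$ is klt.

It follows that the Gorenstein surface $Y$ has only rational double points. So the quartic $x_1c_1=0$ is reduced and has no quadruple point, which means that $C_1$ is admissible.

Let $\rho\colon\tY\to Y$ be the minimal resolution and $H$ the pull-back to $\tY$ of a line. Then $H\equiv-K_{\tY}$ is nef and $H^2=2$. Thus $\tY$ is a weak Del Pezzo surface, $\Pic(\tY)$ is unimodular of rank $8$, and the curves of negative self-intersection are the $(-1)$-curves and the $(-2)$-curves contracted by $\rho$.

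Since $\rho$ is crepant, the klt property says that the coefficients of $\frac12\rho^*\Gamma$ are smaller than $1$. Therefore {\em the total transform $\rho^*\Gamma\in|3H|$ is reduced}, even if $\Gamma$ passes through singular points of $Y$. This is why the answer will not depend on $\Gamma$.

Write the divisor of $x_1$ on $\tY$ as
\begin{equation}\label{divx}
2A+\sum_E m_EE\equiv H,\qquad m_E>0,
\end{equation}
where $E$ runs over the $(-2)$-curves lying over $X_1\cap C_1$. The curve $A$ maps isomorphically onto $X_1$, so $H\cdot A=1$ and $A^2=-1$. Define
$$\Delta:=\sum_{m_E\ \mathrm{odd}}E .$$
By \eqref{sqrt}, the normalization of $\tY$ in $\CC(X)$ is the double covering branched exactly on $\rho^*\Gamma+\Delta$.

A {\bf ruling} of $\tY$ is a base point free pencil $|L|$ with general member $L\cong\PP^1$. It satisfies $L^2=0$ and $H\cdot L=2$.

\begin{proposition}\label{rulings}
Taking inverse images gives a bijection between the rulings $|L|$ of $\tY$ with $L\cdot\Delta=0$ and the genus $2$ pencils belonging to $\iota_1$.
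\end{proposition}

\begin{proof}
The general member of a ruling meets the branch curve transversally in $(3H+\Delta)\cdot L=6+\Delta\cdot L$ points. Its inverse image therefore has genus $2$ if and only if $\Delta\cdot L=0$, and then $\iota_1$ is its hyperelliptic involution.

Conversely, a genus $2$ pencil $|F|$ belonging to $\iota_1$ descends to a pencil of rational curves $L$ on $\tY$. As $F\to L$ has degree $2$, we get $2H\cdot L=2K\cdot F=4$. If this pencil has base points of multiplicities $m_j$, adjunction gives $-2=-H\cdot L+\sum m_j$. So there are none, and we have a ruling.
\end{proof}

\section{The divisor $\Delta$ and the root system $\rF_4$}\label{sec:roots}

\begin{lemma}\label{local}
Let $P\in X_1\cap C_1$ have intersection multiplicity $k$. Then the singularity of $Y$ over $P$ and the coefficients $m_E$ over $P$ are as in Table \ref{tab:local}. In particular $\Delta=N_1+N_2+N_3$, where the $N_i$ are disjoint $(-2)$-curves.
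\end{lemma}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|l|c}
$C_1$ at $P$ & $k$ & $Y$ & coefficients $m_E$ & contribution to $R$\\ \hline
smooth & 1 & $\rA_1$ & $\underline1$ & $\emptyset$\\
smooth & 2 & $\rA_3$ & $1,\underline2,1$ & $\tA_1$\\
smooth & 3 & $\rA_5$ & $1,2,\underline3,2,1$ & $\tA_2$\\
node & 2 & $\rD_4$ & $\underline2,2;\,1,1$ & $\rB_2$\\
cusp & 2 & $\rD_5$ & $\underline2,2,2;\,1,1$ & $\rB_3$\\
tacnode & 2 & $\rD_6$ & $\underline2,2,2,2;\,1,1$ & $\rB_4$\\
node & 3 & $\rD_6$ & $1,2,3,4;\,\underline3,2$ & $\rC_3$\\
cusp & 3 & $\rE_7$ & $2,4,6,5,4,\underline3;\,3$ & $\rF_4$
\end{tabular}
\medskip
\caption{The curves before the semicolon form a chain. The others meet its last curve for $\rD_n$, and the curve with coefficient $6$ for $\rE_7$. The underlined curve meets $A$. The last column is explained after \eqref{proj}.}\label{tab:local}
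\end{table}

\begin{proof}
The rows exhaust the possibilities, since the tangent line at a tacnode of a cubic is a component of it. The singularity of $Y$ has the same type as that of the quartic $X_1\cup C_1$. This is $\rA_{2k-1}$ if $C_1$ is smooth at $P$, and $\rD_{r+3}$ if $C_1$ has an $\rA_r$ point and $k=2$. In the last two rows the local models are $x_1y(x_1-y^2)$ and $x_1(x_1^2-y^3)$, of types $\rD_6$ and $\rE_7$.

The curve $\rho(A)$ is smooth, so $A$ has intersection number $1$ with the fundamental cycle over $P$. Thus $A$ meets a single curve $E_P$ over $P$, transversally, and $E_P$ has coefficient $1$ in the fundamental cycle. Intersecting \eqref{divx} with the exceptional curves shows that the vector $(m_E)$ is twice the column of the inverse Cartan matrix indexed by $E_P$. In particular $m_{E_P}=1$ if $k=1$.

Intersecting \eqref{divx} with $A$ gives $\sum_Pm_{E_P}=3$. As at most one point has $k>1$, we conclude that $m_{E_P}=k$ for every $P$.

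This determines $E_P$ up to symmetry. Indeed, twice the diagonal entry of the inverse Cartan matrix is $j(2k-j)/k$ at the $j$-th vertex of $\rA_{2k-1}$, and this equals $k$ only for $j=k$. For $\rD_n$ it is $2$ at the end of the long arm and $n/2$ at the other two ends. For $\rE_7$ only one vertex has coefficient $1$ in the fundamental cycle.

The corresponding vectors $(m_E)$ are those displayed. Each has exactly $k$ odd entries, no two of them adjacent.
\end{proof}

Let $\Lambda\subset\Pic(\tY)$ be the orthogonal complement of $H,N_1,N_2,N_3$, with the positive definite form $(\xi,\eta):=-\xi\cdot\eta$.

\begin{lemma}\label{D4}
$\Lambda$ is isometric to the root lattice $\rD_4$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ has rank $4$, and it is even because it is orthogonal to $K_{\tY}$. By \eqref{divx}, the class $\frac12(H-\Delta)$ is integral. Together with the $N_i$ it spans a lattice of discriminant $2\cdot2^3/4=4$, up to sign. Since $\Pic(\tY)$ is unimodular, $\det\Lambda$ divides $4$.

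By the theorem of Korkine and Zolotareff (see \cite{CS}), a positive definite lattice of rank $4$ and minimum at least $2$ has determinant at least $4$, with equality only for $\rD_4$.
\end{proof}

Identify $\Lambda$ with the vectors of $\ZZ^4$ having even coordinate sum. The dual lattice $\Lambda^\vee$ has $24$ vectors $\pm e_i\pm e_j$ of norm $2$, all lying in $\Lambda$. It has $24$ vectors $\pm e_i$, $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of norm $1$. These are the {\bf long} and the {\bf short roots} of $\rF_4$.

Denote by $\xi\mapsto\bar\xi$ the orthogonal projection $\Pic(\tY)\to\Lambda^\vee$. For $(-2)$-curves $E,E'$ different from the $N_i$ we have
\begin{equation}\label{proj}
\bar E=E+\tfrac12\sum_i(E\cdot N_i)N_i,\qquad
(\bar E,\bar E')=-E\cdot E'-\tfrac12\sum_i(E\cdot N_i)(E'\cdot N_i).
\end{equation}
Now $E\cdot N_i\in\{0,1\}$, and $E\cdot\Delta$ has the parity of $E\cdot H=0$. So either $E$ meets no $N_i$ and $\bar E$ is a long root, or $E$ meets two of them and $\bar E$ is a short root.

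The $(-2)$-curves are linearly independent, hence so are the roots $\bar E$. By \eqref{proj} their mutual products are $\le0$. They therefore form a basis of a root subsystem $R\subset\rF_4$.

A node, cusp, tacnode or triple point of $C_1$ outside $X_1$ contributes to $R$ a component $\rA_1,\rA_2,\rA_3$ or $\rD_4$ of long roots. The contribution of a point of $X_1$ is found by applying \eqref{proj} to the curves with even coefficient in Table \ref{tab:local}, and is shown in the last column there. Thus $R$ has the type $R(C_1)$ given in Table \ref{tab:main}.

\begin{remark}
The projection of $H^\perp\cong\rE_7$ to $\rF_4$ is familiar from the theory of restricted root systems. The types in the last five rows of Table \ref{tab:local} agree with Arnol'd's names \cite{Arn} for the singularity of the function $c_1$ relative to the boundary $X_1$. Neither fact is used below.
\end{remark}

\begin{proposition}\label{orbits}
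The rulings of $\tY$ orthogonal to $\Delta$ are exactly the systems $|H+\alpha|$, where $\alpha$ is a long root with $(\alpha,\bar E)\le0$ for all simple roots $\bar E$ of $R$. Hence the genus $2$ pencils belonging to $\iota_1$ are in bijection with the orbits of the Weyl group $W(R)$ on the long roots.
\end{proposition}

\begin{proof}
Let $|L|$ be such a ruling. Since $L$ is nef, $L\cdot N_i=0$ for each $i$. So $\alpha:=L-H$ lies in $\Lambda$ and has norm $2$, and $(\alpha,\bar E)=-L\cdot E\le0$.

Conversely, let $\alpha$ be as stated and set $L:=H+\alpha$. Then $L^2=0$ and $H\cdot L=2$, so $L$ is effective by Riemann--Roch. It is nonnegative on all $(-2)$-curves. If $G$ is a $(-1)$-curve, then $G-\frac12H$ lies in the negative definite space $H^\perp$ and has square $-\frac32$. By Cauchy--Schwarz, the integer $\alpha\cdot G$ has absolute value at most $\sqrt3$. So $L\cdot G=1+\alpha\cdot G\geq0$, and $L$ is nef.

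As $L-K_{\tY}$ is nef and big, the base point free theorem shows that a multiple of $L$ defines a fibration onto $\PP^1$. Its general fibre $L'$ is proportional to $L$ and has $H\cdot L'>0$. Hence $L'\cong\PP^1$ and $H\cdot L'=2$, so that $L'\equiv L$.

Finally, the inequalities $(\alpha,\bar E)\le0$ define a closed Weyl chamber of $W(R)$, which meets each orbit exactly once. We conclude by Proposition \ref{rulings}.
\end{proof}

There is always at least one orbit. With Lemmas \ref{free} and \ref{involution}, this proves that conditions (a) and (c) of Theorem \ref{main} are equivalent, and so $\mathfrak N_2=\mathfrak N_2'$.

\section{End of the proof of the main Theorem \ref{main}: the number of pencils, vertical pencils, and nonlinear families}\label{sec:end}

\subsection{Proof of (II): counting the orbits}
A pencil belongs to exactly one involution. So it only remains to show that $W(R(C))$ has $n(C)$ orbits on the long roots.

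Two root subsystems of $\rF_4$ of the same type, long and short roots being distinguished, are conjugate under $W(\rF_4)$; see the tables for $\rF_4$ in \cite{DPR,Osh}. We may therefore use any representative of each type. Set
$$r_0=-e_1-e_2,\quad r_1=e_1-e_2,\quad r_2=e_2-e_3,\quad r_3=e_3-e_4,\quad r_4=e_4,\quad r_5=-\tfrac12\textstyle\sum_i e_i .$$
The following table gives the indices of the $r_j$ forming a basis of $R$, and the sizes of the orbits. The symbol $s^m$ stands for $m$ orbits of size $s$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l||l|l|l}
$R$ & basis & orbits & $R$ & basis & orbits\\ \hline
$\emptyset$ & & $1^{24}$ & $\tA_2$ & 4,5 & $1^6,3^6$\\
$\rA_1$ & 1 & $1^6,2^9$ & $\rA_1+\tA_2$ & 1,4,5 & $2^3,3^2,6^2$\\
$\rA_2$ & 1,2 & $3^6,6$ & $\rA_2+\tA_2$ & 1,2,4,5 & $6,9^2$\\
$2\rA_1$ & 0,1 & $1^4,2^2,4^4$ & $\rB_2$ & 3,4 & $1^4,4^5$\\
$\rA_3$ & 1,2,3 & $6^2,12$ & $\rA_1+\rB_2$ & 1,3,4 & $1^2,2,4,8^2$\\
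$3\rA_1$ & 0,1,3 & $1^2,2^3,8^2$ & $2\rA_1+\rB_2$ & 0,1,3,4 & $2^2,4,16$\\
$\rD_4$ & 0,1,2,3 & $24$ & $\rB_3$ & 2,3,4 & $6^2,12$\\
$\tA_1$ & 4 & $1^{12},2^6$ & $\rB_4$ & 1,2,3,4 & $24$\\
$\rA_1+\tA_1$ & 1,4 & $1^2,2^7,4^2$ & $\rC_3$ & 3,4,5 & $1^2,6,8^2$\\
$\rA_2+\tA_1$ & 1,2,4 & $3^2,6^3$ & $\rA_1+\rC_3$ & 1,3,4,5 & $2,6,16$\\
$2\rA_1+\tA_1$ & 0,1,4 & $2^4,4^2,8$ & $\rF_4$ & 2,3,4,5 & $24$\\
$\rA_3+\tA_1$ & 0,1,2,4 & $12^2$ & & &
\end{tabular}
\end{center}

When $r_5$ does not occur, $W(R)$ acts on the vectors $\pm e_i\pm e_j$ by signed permutations of the coordinates, and the orbits are read off directly.

Under $W(\rA_2+\tA_2)=\mathfrak S_3\times\mathfrak S_3$, the long roots split into the six roots of $\rA_2$ and two copies of $\{1,2,3\}\times\{1,2,3\}$. This gives the three rows containing $\tA_2$. The orbits of $W(\rC_3)$ are the five level sets of $(\,\cdot\,,r_1)$, namely two points, an octahedron and two cubes. The reflection in $r_1$ exchanges opposite levels.

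In every row the number of orbits is the one in Table \ref{tab:main}. \qed

\subsection{Proof of (III): all configurations occur}
Take any two admissible cubics $C_1,C_2$. The group of projectivities preserving $X_1$ is transitive on $X_1$ and on its complement. After moving $C_2$ by a general element of this group, the two cubics therefore meet transversally in nine points outside $X_1$.

We claim that $X:=\{z_1^2+c_1=z_2^2+c_2=0\}$ has only rational double points. It is a local complete intersection, and it is smooth over $C_1\cap C_2$. Over $\PP^2\setminus C_2$, the map $X\to\{w^2+x_1c_1=0\}$ is \'etale outside a finite set. Its target has only rational double points, since the quartic has only the simple singularities met in Section \ref{sec:roots}. So over this open set $X$ is normal, Gorenstein and klt. The same holds over $\PP^2\setminus C_1$, and the claim follows.

We obtain a $(1,1)$-surface with $\nu=n(C_1)+n(C_2)$. Having only rational double points is an open condition. Replacing $a_2=0$ by a small nonzero form thus gives $\nu=n(C_1)$, and doing the same with $a_1$ gives $\nu=0$.

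The set of values of $\nu$ is therefore $\{0\}\cup V\cup(V+V)$, where
$$V=\{1,2,3,4,5,6,7,9,10,11,12,15,18,24\}.$$
Adding $1,\dots,7$ to $0,7,12,18,24$ gives all integers from $1$ to $31$. The larger sums are $15+18$, $18+18$, and $24+m$ with $m\in V$, $m\geq9$. This is the stated list, and $48$ arises only as $24+24$.

Finally, suppose that $K$ is ample and $a_1=0$. Then $X$ is smooth, and the singular points of $Y$ are nodes, the images of the isolated fixed points of $\iota_1$. These lie over $X_1$. By Table \ref{tab:local}, $C_1$ is smooth and transversal to $X_1$, so $R=\emptyset$ and $n(C_1)=24$. \qed

\subsection{Proof of (IV): the vertical pencils}
Let $a_1=0$, and consider the pencil given by the ruling $L=H+\alpha$. The curve $D$ maps onto $\rho(A)$, so the pencil is vertical if and only if $A\cdot L=0$. By \eqref{divx},
$$2=2A\cdot L+\sum_E m_E\,E\cdot L,$$
and all terms are nonnegative. So $A\cdot L=0$ if and only if $E\cdot L\neq0$ for some $(-2)$-curve $E$ over $X_1$.

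Let $R_\infty$ be the part of $R$ contributed by the points of $X_1$. We have shown that {\em the pencil is vertical if and only if $\alpha$ is not orthogonal to $R_\infty$.} This property depends only on the $W(R)$-orbit of $\alpha$. Since the long roots span $\Lambda$, it holds for some orbit exactly when $R_\infty\neq\emptyset$, that is, when $C_1$ is not transversal to $X_1$.

The latter condition is the vanishing of the discriminant of $c_1(0,x_2,x_3)$, and it does occur by the previous subsection. \qed

\medskip
For instance, if $C_1$ is smooth and simply tangent to $X_1$, then $6$ of the $18$ pencils belonging to $\iota_1$ are vertical. For the types $\rB_3,\rB_4,\rF_4$ all of them are.

\subsection{Proof of (I): nonlinear families}
We know that (a) and (c) are equivalent, and clearly (a) implies (b). The following classification shows that (b) implies (c).

\begin{proposition}
Let $\{M_t\}$ be an irreducible one-dimensional family of curves on a $(1,1)$-surface, whose general member $M$ is irreducible of geometric genus $2$. Then either it is a genus $2$ pencil, or $a_i=0$ for some $i$ and the $M_t$ are the inverse images of the tangent lines to a nonlinear component of $C_i$.
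\end{proposition}

\begin{proof}
The $M_t$ are linearly equivalent, so $K\cdot M\ge2$ by Lemma \ref{free}. The normalizations of the general $M_t$ are the general fibres of a smooth fibred surface with a generically finite morphism to $S$. The ramification divisor of this morphism is effective, so $K\cdot M\le2$. Hence $K\cdot M=2$, and $M^2\in\{0,2,4\}$ by parity and the index theorem.

\smallskip
{\bf Case $M^2=0$.} Then $|M|$ is a genus $2$ pencil.

\smallskip
{\bf Case $M^2=2$.} We show that $h^0(M)\le2$. Then $|M|$ is a genus $2$ pencil with base points, contradicting Lemma \ref{free}.

If the nonzero class $2K-M$ is effective, the bound holds because $|2K|$ is a base point free net. Otherwise $h^2(M-K)=0$, and since $\chi(M-K)=1$ there is a divisor $G\in|M-K|$. It has $K\cdot G=1$ and $M\cdot G=0$.

Let $G=G_1+G_2$ with $G_1,G_2$ effective and nonzero. We may assume $K\cdot G_2=0$. Also $M\cdot G_2=0$, as $M$ is nef. Hence $G\cdot G_2=0$ and $G_1\cdot G_2=-G_2^2>0$. Thus $G$ is $1$-connected, and $h^0(\hol_G)=1$ by Ramanujam's lemma \cite[II.12]{BHPV}. The curve $M$ is disjoint from $G$, so we have an exact sequence
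$$0\to\hol_S(K)\to\hol_S(M)\to\hol_G\to0,$$
which gives $h^0(M)\le2$.

\smallskip
{\bf Case $M^2=4$.} Then $M\equiv2K$, so $M_t$ is the inverse image of a line $\ell_t$. By Lemma \ref{free} these lines do not form a pencil. By biduality they are the tangents to an irreducible curve $\Sigma$ of degree at least $2$.

Let $B$ be the branch curve of $\phi$, and let $\tau\in\mathfrak S_4$ be the local monodromy at a general point of $\Sigma$ (trivial if $\Sigma\not\subset B$). The general $\ell_t$ is simply tangent to $\Sigma$ at one point, and is otherwise transversal to $B\cup\Sigma$. Compare it with a general line, whose inverse image has genus $4$: two points with monodromy conjugate to $\tau$ are replaced by one with monodromy conjugate to $\tau^2$. Writing $\ind$ for $4$ minus the number of cycles, Hurwitz' formula gives
$$2\ind(\tau)-\ind(\tau^2)=4 .$$
So $\tau$ is a double transposition or a $4$-cycle. The fibre of $\phi$ over a general point $x\in\Sigma$ therefore has even length at each of its points.

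As $\Sigma$ is not a line, we may put $v=1$, and $a_i(x)\neq0$ unless $a_i=0$. If $a_1\ne0$, eliminating $z_2$ shows that the fibre is defined by the quartic
$$(z_1^2+c_1(x))^2+a_1(x)^2\,(a_2(x)z_1+c_2(x)).$$
This polynomial in $z_1$ must be a square. Its terms of degree $\geq2$ force it to be $(z_1^2+c_1(x))^2$. Hence $a_2(x)=c_2(x)=0$, that is, $a_2=0$ and $\Sigma\subset C_2$.

The case $a_2\neq0$ is symmetric. If $a_1=a_2=0$, then $\Sigma\subset B=X_1\cup C_1\cup C_2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section*{Part II: Hodge theory and monodromy of the pencils}

When $K$ is ample we have $R=\emptyset$, and the pencils belonging to one involution correspond to the long roots themselves. We now show that the short roots are also visible on $S$, and that their presence characterizes the surfaces with a genus $2$ pencil. We then show that monodromy realizes every symmetry of the root system.

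\section{Genus $2$ pencils and the N\'eron--Severi lattice}

Consider the root system
$$\Phi:=\{\delta\in\Pic(S)\mid K\cdot\delta=0,\ \delta^2=-2\}.$$
It depends only on the polarized Hodge structure of $S$. The action of automorphisms on this Hodge structure was studied by Usui \cite{Usu}. Recently Duque Franco, Liendo and Montero \cite{DLM} found a subsystem $2\rA_2+2\rD_4\subset\Phi$ for a one-parameter family of surfaces with $a_1=a_2=0$, the two copies of $\rD_4$ coming from invariant lattices of involutions. Step 2 below gives such a $\rD_4$ in general. The main point is the converse, Step 3.

\begin{theorem}\label{hodge}
Let $S$ be a $(1,1)$-surface with $K$ ample. Then $\Phi$ has at most two irreducible components of rank $\geq3$, and they are of type $\rD_4$. The genus $2$ pencils of $S$ are exactly the systems $|2K+\delta+\delta'|$, where $\delta,\delta'$ are orthogonal roots of one such component.

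In particular, $S$ has a genus $2$ pencil if and only if $\Phi$ contains $\rA_3$.
\end{theorem}

\begin{proof}
{\bf Step 1: curves attached to roots.} The canonical curve $D$ is integral, of arithmetic genus $2$. The sheaf $\theta:=\hol_D(K)$ satisfies $\theta^2\cong\omega_D$, and $H^0(\theta)=0$ because $p_g=1$ and $q=0$.

Since $K$ is ample, no nonzero class in $K^\perp$ is effective. For $\delta\in\Phi$ we thus have $h^2(K+\delta)=0$ and $\chi(K+\delta)=1$, so there is a curve $G_\delta\in|K+\delta|$. As $K\cdot G_\delta=1$, it is integral and meets $D$ in a single point $p_\delta$, which is smooth on $D$. We have
\begin{equation}\label{pdelta}
\hol_D(p_\delta)\cong\theta(\delta).
\end{equation}
Moreover $G_\delta+G_{-\delta}\in|2K|$ is the inverse image of a line. Hence each $\iota_i$, when it exists, sends $\delta$ to $\pm\delta$.

\smallskip
{\bf Step 2: an involution gives a component $\rD_4$.} Assume $a_1=0$. Since $S=X$ is smooth, the pull-back of Weil divisors gives a homomorphism $j:=\pi^*\rho_*\colon\Pic(\tY)\to\Pic(S)$. It kills the $N_i$ and sends $H$ to $2K$. It maps $\Lambda\otimes\QQ$ onto the $\iota_1$-invariant subspace $V_1$ of $K^\perp\otimes\QQ$, multiplying the intersection form by $2$.

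By unimodularity every element of $\Lambda^\vee$ is a projection $\bar\xi$, and $j(\bar\xi)=j(\xi)-(\xi\cdot H)K$ is integral. The $24$ short roots therefore map to a subsystem $\Phi_1\subset\Phi$ of type $\rD_4$.

By Step 1, every root lies in $V_1$ or is orthogonal to $V_1$. So $\Phi\cap V_1$ is a union of components of $\Phi$. It is simply laced of rank $4$ and contains $\Phi_1$, hence equals $\Phi_1$.

The long roots of $\rF_4$ are the sums of two orthogonal short roots. By Proposition \ref{orbits}, the pencils belonging to $\iota_1$ are thus the systems $|2K+\delta+\delta'|$ with $\delta,\delta'\in\Phi_1$ orthogonal. If $a_2=0$, we obtain in the same way a component $\Phi_2$.

\smallskip
{\bf Step 3: a subsystem $\rA_3$ gives a pencil.} Let $\Phi'$ be any component of rank $\ge3$. It contains a subsystem $\rA_3$, whose roots we write as $\delta_{ab}=\epsilon_a-\epsilon_b$, with $1\le a\neq b\le4$. Denote by $G_{ab}$ and $p_{ab}$ the associated curves and points. By \eqref{pdelta},
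$$\hol_D(p_{23}+p_{31})\cong\omega_D(-\delta_{12})\cong\hol_D(p_{24}+p_{41}).$$
The degree zero sheaf $\hol_D(\delta_{12})$ is nontrivial, because $\theta(\delta_{12})$ has a section and $\theta$ has none. So $h^0(\omega_D(-\delta_{12}))=1$ by Riemann--Roch, and we get an equality of divisors
$$p_{23}+p_{31}=p_{24}+p_{41}.$$
Since $G_{23}\cdot G_{24}=0$, we have $p_{23}\ne p_{24}$. Therefore $p_{23}=p_{41}$. The class $\beta:=\delta_{23}-\delta_{41}$ thus satisfies $\beta^2=-4$ and $\hol_D(\beta)\cong\hol_D$.

Consider the exact sequences
$$0\to\hol_S(\beta)\to\hol_S(K+\beta)\to\theta\to0,$$
$$0\to\hol_S(K+\beta)\to\hol_S(2K+\beta)\to\omega_D\to0 .$$
The first gives $h^0(K+\beta)=0$. As $h^2(K+\beta)=0$ and $\chi(K+\beta)=0$, also $h^1(K+\beta)=0$. The second then shows that $F:=2K+\beta$ has $h^0(F)=2$.

We have $K\cdot F=2$ and $F^2=0$. By Lemma \ref{free} and the ampleness of $K$, the pencil $|F|$ has no fixed part and its general member is irreducible. So it is a genus $2$ pencil.

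By Lemma \ref{involution} and Step 2, $\beta$ lies in the span of $\Phi_i$ for some $i$ with $a_i=0$. It also lies in the span of $\Phi'$, so $\Phi'=\Phi_i$.
\end{proof}

\begin{remark}
Ampleness cannot be dropped from Theorem \ref{hodge}. Consider
$$z_1^2+tx_2(vz_2-x_1^2)+x_2^3+x_3^3=0,\qquad z_2^2+tx_2vz_1-x_1^3+x_2^3-x_3^3=0 .$$
For $t=0$ the two cubics are admissible and meet transversally outside $X_1$. As in the proof of (III), we get a canonical model for all small $t$. It has a $\rD_4$ singularity at $(1,0,0,0,1)$, so $\Phi\supset\rD_4$. For $t\neq0$, however, there is no genus $2$ pencil by Theorem \ref{main}.
\end{remark}

\section{The monodromy group of the $24$ pencils}

Let $U$ be the space of triples $(c_1,a_2,c_2)$ with $a_2\neq0$ for which \eqref{eqs}, with $a_1=0$, defines a smooth canonical model. Each of these surfaces has exactly $24$ genus $2$ pencils.

\begin{theorem}\label{monodromy}
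The monodromy group of the $24$ pencils over $U$ is $W(\rF_4)$, of order $1152$, acting on the long roots. In particular the corresponding covering of $U$ is irreducible.
\end{theorem}

\begin{proof}
Let $U_0$ be the space of cubic forms $c_1$ with $C_1$ smooth and transversal to $X_1$. Over $U_0$ the surfaces $\tY$, obtained by blowing up the three nodes of $Y$, form a smooth family, and the lattices $\Lambda$ form a local system. As $U$ is a dense Zariski open subset of $U_0\times\CC^{13}$, the map $\pi_1(U)\to\pi_1(U_0)$ is onto.

The isometry group of the lattice $\rD_4$ is $W(\rF_4)$. So it suffices to prove that the covering $U_0'\to U_0$ parametrizing the isometries $\mu\colon\rD_4\to\Lambda$ is connected.

Let $T$ be the variety of $7$-tuples of distinct points $p_0,p_1,p_1',p_2,p_2',p_3,p_3'$ of the plane such that:
\begin{itemize}
\item $p_0,p_i,p_i'$ are collinear for $i=1,2,3$, and no other three points are collinear;
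\item the six points other than $p_0$ do not lie on a conic.
\end{itemize}
This variety is irreducible. For $t\in T$ let $Z_t$ be the blow-up of the seven points, $A$ the exceptional curve over $p_0$, and $N_i$ the proper transforms of the three lines. Then $H:=2A+N_1+N_2+N_3$ is anticanonical, nef and big, and the $N_i$ are the only $(-2)$-curves.

The anticanonical model of $Z_t$ is therefore a double plane branched on a quartic whose only singularities are three nodes. The image of $A$ is a line, which is contained in the quartic and passes through the nodes. So $Z_t\cong\tY$ for some $c_1\in U_0$.

Locally on $T$, the form $c_1$ and the isomorphism can be chosen continuously. Any two choices differ by a substitution $x\mapsto gx$, $w\mapsto\lambda w$ with $g$ preserving $X_1$, and these substitutions form a connected group.

The lattice $\Pic(Z_t)$ is constant on $T$. Let $L_0$ be the class of the lines through $p_0$, and fix an isometry $\mu_0\colon\rD_4\to\Lambda$ with $\mu_0(r_1)=L_0-H$. By the above, all points of $U'_0$ isomorphic to some $(Z_t,\mu_0)$ lie in one connected component. We show that every point $(c_1,\mu)$ of $U_0'$ is of this kind.

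The class $L:=H+\mu(r_1)$ is a ruling of $\tY$ with $N_i\cdot L=0$ and $A\cdot L=1$. Each $N_i$ meets the section $A$, so the $N_i$ lie in distinct fibres, with multiplicity one. Since $H\cdot L=2$, the fibre containing $N_i$ is a chain $G_i+N_i+G_i'$, where $G_i,G_i'$ are disjoint $(-1)$-curves not meeting $A$.

Contracting $A$ and these six curves gives $\PP^2$. There are $48$ ways of ordering the three fibres and the two ends of each. Each of them yields a point $t\in T$ and an isomorphism $Z_t\cong\tY$ carrying $L_0$ to $L$. Transporting $\mu_0$, we get $48$ isometries $\rD_4\to\Lambda$ which send $r_1$ to $\mu(r_1)$. They are distinct, because the classes $G_i-G_i'$ lie in $\Lambda$. The stabilizer of $r_1$ in $W(\rF_4)$ has order $1152/24=48$, so $\mu$ is one of them.
\end{proof}

\begin{remark}
The involution $w\mapsto-w$ of $Y$ acts as $-1$ on $\Lambda$. The $12$ pencils of tangent conics of \cite{CR} thus correspond to the pairs $\pm\alpha$ of long roots, and their monodromy group is $W(\rF_4)/\{\pm1\}$.
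\end{remark}

\end{document}
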